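# The Dirichlet-to-Neumann operator at half a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sobolev regularity at which a scalar conductivity on a Lipschitz domain in $\mathbb R^d$, $d\ge3$, can no longer hide part of the domain from its Dirichlet-to-Neumann operator. If the conductivity belongs to $H^{1/2}$ or has bounded variation, then every set of positive measure is visible from every open piece of the boundary. In place of unique continuation we use a Carleman estimate that holds on a subspace of controlled finite codimension. It gives propagation of smallness up to a defect of density zero, and localised potentials with the same exponential rate as for the Laplacian. The exponent is sharp: for every $s<1/2$ a two-phase conductivity in $H^s$ hides a whole cube.

## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain with boundary $\Gamma$, where $d\ge3$. Let $\gamma$ be a measurable function on $\Omega$, bounded above and below by positive constants. The Dirichlet-to-Neumann operator of $-\operatorname{div}\gamma\nabla$ is the self-adjoint operator in $L_2(\Gamma)$ associated with the form
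$$\Lambda_\gamma(\varphi)=\min\Big\{\int_\Omega\gamma|\nabla u|^2: u\in H^1(\Omega),\ \operatorname{Tr}u=\varphi\Big\}.$$
This definition asks nothing more of $\gamma$. Regularity is required once boundary data are to say something about the interior, and it normally enters through the unique continuation property. That property is the additional hypothesis in the convergence theorem of Arendt, ter Elst, Kennedy and Sauter [AEKS, Theorem 7.7]. It also underlies Gebauer's localised potentials [Geb] and the monotonicity method for detecting inclusions [HU].

For matrix coefficients, unique continuation holds in the Lipschitz class and fails in the Hölder classes [Pli, Mil, Fil]. For scalar coefficients Liu [Liu] recently proved it in $C^{1/2}$, and it is known across smooth interfaces [LR]. We know of no such result for a mixture of two materials whose interface merely has finite area. In Calderón's problem uniqueness holds in $W^{1,2}$ [CJLT2]. On the other hand, there are distinct bounded conductivities with the same Dirichlet-to-Neumann operator [OAI], even in $W^{s,p}$ with $sp<1/2$ [CJLT2]. These are special pairs, and they leave open a more elementary question: can the medium make a part of the domain entirely undetectable? Degenerate coefficients can [GLU].

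We show that for non-degenerate conductivities the answer changes at half a derivative in $L_2$. For a mixture of two materials it changes at finite perimeter.

The main idea is to count the solutions that cannot be continued instead of excluding them. Up to frequency $\tau$ a hypersurface carries about $\tau^{d-1}$ modes. By Cwikel's inequality, a rough scalar coefficient spoils the Carleman estimate only on a space whose dimension is bounded by $\tau^d$ times its squared $L_2$-oscillation at scale $1/\tau$. In $H^{1/2}$ this is $o(\tau^{d-1})$. A jump contributes the order $\tau^{d-1}$, but an analysis of flat interfaces removes that contribution. Subspaces of finite codimension were used by Chen, Jiang, Liu and Tao [CJLT1] to construct exponentially growing solutions, in the setting of Haberman and Tataru [HT]. The division by a mollified coefficient is taken from [Liu]. We make no claim about the continuation of an individual solution, nor about uniqueness in Calderón's problem without a sign condition.

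Section 2 contains the definitions and the dichotomy in its simplest form (Theorem 2.2). In Section 3 we prove the Carleman estimate (Proposition 3.1), and in Section 4 we deduce propagation of smallness (Theorem 4.1). Section 5 gives localised potentials (Theorem 5.1) and their consequence for the Dirichlet-to-Neumann operator (Corollary 5.2).

The last two sections prove sharpness. In Section 6 we approximate non-local forms by networks of thin wires, following an idea of Camar-Eddine and Seppecher [CS]. In Section 7 we assemble such networks into a conductivity that hides a cube (Theorem 7.1).

## 2 Hidden sets

Functions are real-valued except in Fourier arguments. For a symmetric form we write $\mathfrak a(u)=\mathfrak a(u,u)$. A **conductivity** is a measurable function bounded above and below by positive constants. A **coefficient** is a bounded measurable symmetric matrix function $A$ which is uniformly positive definite, and $\Lambda_A$ is defined like $\Lambda_\gamma$.

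A **solution** is a function $u\in H^1$ with $\operatorname{div}(\gamma\nabla u)=0$. By Meyers' theorem [Mey] there is an $\varepsilon_0>0$, depending only on $d$ and the bounds of $\gamma$, such that the $W^{1,2+\varepsilon_0}$-norm of a solution on a compact subset is bounded by a multiple of its $H^1$-norm.

**Definition 2.1.** Let $\Gamma_0\subset\Gamma$ be non-empty and relatively open. A measurable set $S\subset\Omega$ is **hidden from $\Gamma_0$** if $\Lambda_A(\varphi)=\Lambda_\gamma(\varphi)$ for every coefficient $A$ which equals $\gamma I$ outside $S$ and every trace $\varphi$ which vanishes outside $\Gamma_0$.

**Theorem 2.2.**

(a) *Let $\gamma$ be a conductivity in $H^{1/2}(\Omega)$ or in $BV(\Omega)$. Then every set which is hidden from some $\Gamma_0$ has measure zero.*

(b) *Let $0<s<1/2$. There are an open set $E\Subset\Omega$ and a $\kappa>1$ such that $\gamma=1+(\kappa-1)1_E$ belongs to $H^s(\Omega)$ and some cube is hidden from $\Gamma$.*

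Part (a) is a special case of Corollary 5.2, and part (b) follows from Theorem 7.1. An indicator function belongs to $H^s$ if and only if it belongs to $W^{2s,1}$. So the condition $BV$ is sharp on its own scale as well.

## 3 A Carleman estimate of finite defect

**Proposition 3.1.** *Let $O$ be a bounded open set and let $\gamma$ be a conductivity of class $H^{1/2}$ or $BV$ near $\overline O$. In the second case assume that $|\nabla\gamma|$ gives no mass to $\{x_1=0\}$. Then there is a $C$ with the following property.*

*Let $\delta\in(0,1)$ and $M\ge1$, and put $\theta=(\delta/M)^{1/2}$. For all sufficiently large $\tau$ there is a subspace $X\subset H^1_0(O)$ of codimension at most $C\delta\tau^{d-1}$ such that*
$$\theta\int_\Sigma e^{2\tau x_1}|\nabla w|^2+\frac1\tau\int e^{2\tau x_1}(|\nabla w|^2+w^2)\le\frac C\theta\int e^{2\tau x_1}|F|^2+C\tau\int e^{2\tau x_1}(|G|^2+g^2)$$
*whenever $w\in X$ and $\operatorname{div}(\gamma\nabla w)=\operatorname{div}(F+G)+g$ on $\mathbb R^d$. Here $F,G,g\in L_2(O)$, and $F$ is supported in $\Sigma=\{|x_1|\le3M/\tau\}$.*

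We first work at the scale $\tau=1$. Put $D=\nabla-e_1$, so that $Dv=e^{x_1}\nabla(e^{-x_1}v)$. We consider compactly supported $v\in H^1(\mathbb R^d)$ and $\mathbf g=(G,g)\in L_2$ with
$$D\cdot(\gamma Dv)=D\cdot G+g.\tag{3.1}$$
Tile $\mathbb R^d$ by cubes $q$ of diameter $1$. Let $q'$ and $q''$ be their $1$- and $2$-neighbourhoods, and put $\omega_q=\inf_{t\in\mathbb R}\|\gamma-t\|_{L_2(q'')}$.

**Lemma 3.2.** *Let $W\in L_2(\mathbb R^d)$ be positive, with $W\le C_0$ and $|\nabla\log W|\le1$. Let $n\ge\|W\|_2^2$ be an integer. There are $Cn$ linear conditions on $v$ under which (3.1) implies*
$$\int W(v^2+|\nabla v|^2)\le C\int\frac{|\mathbf g|^2}W+C\,\frac{\|W\|_2^2}{n}\sum_q\frac{\omega_q^2}{\inf_qW}\int_{q'}|Dv|^2.$$
*The constant $C$ depends only on $d$, $C_0$ and the bounds of $\gamma$.*

**Proof.** Testing (3.1) with $Wv$ gives $\int W|\nabla v|^2\le C\int W(v^2+|\mathbf g|^2)$. If $\psi$ is a mollifier supported in $B(0,\varepsilon)$, then $\int W|v-\psi*\psi*v|^2\le C\varepsilon^2\int W|\nabla v|^2$. Fixing a small $\varepsilon$, we obtain
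$$\int W(v^2+|\nabla v|^2)\le C\int W|\psi*\psi*v|^2+C\int W|\mathbf g|^2.\tag{3.2}$$

Put $\gamma_1=\psi*\gamma$ and $\beta=\nabla\gamma_1/\gamma_1^2$. Division of (3.1) by $\gamma_1$ gives $D\cdot Dv=D\cdot f+f_0$, where
$$f=(1-\gamma/\gamma_1)Dv+G/\gamma_1,\qquad f_0=g/\gamma_1-\beta\cdot(\gamma Dv-G).$$
The norms of $1-\gamma/\gamma_1$ and $\beta$ in $L_2(q')$ are at most $C\omega_q$. Hence $\mathbf f=(f,f_0)$ satisfies
$$|\psi*\mathbf f|\le C\omega_q\|Dv\|_{L_2(q')}+C\|\mathbf g\|_{L_2(q')}\quad\text{on }q.\tag{3.3}$$

The symbol $1-|\xi|^2-2i\xi_1$ of $D\cdot D$ vanishes to first order on the sphere $\{|\xi|=1,\ \xi_1=0\}$, which has codimension two. Therefore $\psi*\psi*v=k(-i\nabla)(\psi*\mathbf f)$, where
$$k(\xi)=\frac{\hat\psi(\xi)\,(i\xi-e_1,1)}{1-|\xi|^2-2i\xi_1}$$
belongs to the weak space $L_{2,\infty}$.

Cwikel's theorem [Cwi] states that the $n$th singular value of $a(x)b(-i\nabla)$ is at most $Cn^{-1/4}\|a\|_4\|b\|_{4,\infty}$. Split $k$ into two factors of modulus $|k|^{1/2}$. It follows that $\mathcal T=W^{1/2}k(-i\nabla)W^{1/2}$ satisfies $s_{2n}(\mathcal T)^2\le C\|W\|_2^2/n$. Require that
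$$W^{1/2}\,\psi*\psi*v=\mathcal T\big(W^{-1/2}\psi*\mathbf f\big)$$
be orthogonal to the first $2n$ left singular vectors of $\mathcal T$. These are conditions on $v$ alone. Now (3.2) and (3.3) give the assertion. □

The next lemma shows that a flat jump costs few conditions.

**Lemma 3.3.** *Let $\nu$ be a unit vector, and let $\gamma^0$ equal the constant $\gamma_\pm$ on $\{\pm x\cdot\nu>0\}$. For every $\delta>0$ there is a $C_\delta$ such that the following holds for all large $T$. There are at most $\delta T^{d-1}$ linear conditions on $v\in H^1_0(B(0,T))$ under which (3.1), with coefficient $\gamma^0$ and $\mathbf g$ supported in $B(0,T)$, implies*
$$\|v\|_{L_2(\{|x\cdot\nu|<8\})}\le C_\delta\|\mathbf g\|_2.$$
*This is uniform in $\nu$, and in $\gamma_\pm$ from a compact subset of $(0,\infty)$.*

**Proof.** Write $x=(t,x')$ with $t=x\cdot\nu$, and correspondingly $e_1=(a,e')$. Expand $v$ in a Fourier series in $x'$ with period $2T$. On the coefficient $v_\xi\in H^1(\mathbb R)$ the left side of (3.1) acts as
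$$\mathcal L_\xi=(\partial_t-a)\gamma^0(\partial_t-a)-\lambda^2\gamma^0,\qquad\lambda^2=(\xi+ie')\cdot(\xi+ie'),\quad\operatorname{Re}\lambda\ge0.$$
For $|\xi|\ge2$, testing with $v_\xi$ gives $\|v_\xi\|_2\le C\|\mathbf g_\xi\|_2$. So let $|\xi|\le2$, and let $Z$ be the projection onto $\nu^\perp$ of the sphere in the previous proof.

If $\xi\notin Z$, then the exponents $a\pm\lambda$ are not purely imaginary. Hence $\|y\|_{H^1}\le C\|\mathcal L_\xi y\|_{H^{-1}}+C\|y\|_{L_2(-1,1)}$ for all $y\in H^1(\mathbb R)$. Moreover $\mathcal L_\xi$ is injective on $H^1(\mathbb R)$:

- If $\operatorname{Re}\lambda<|a|$, then on one half-line all non-zero solutions grow. An element of the kernel vanishes there, and hence everywhere.
- If $\operatorname{Re}\lambda>|a|$, then an element of the kernel is $y(0)e^{at-\lambda|t|}$. Continuity of the flux gives $(\gamma_++\gamma_-)\lambda y(0)=0$.

Thus $\mathcal L_\xi$ is bounded below. By compactness the bound is uniform for $\operatorname{dist}(\xi,Z)\ge\delta'$, for any fixed $\delta'>0$.

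For large $T$ at most $C\delta'T^{d-1}$ frequencies remain. For each of them require $v_\xi$ to be orthogonal in $L_2(-8,8)$ to the two-dimensional space of solutions of $\mathcal L_\xi y=0$. Comparison with a solution of the inhomogeneous initial value problem then gives $\|v_\xi\|_{L_2(-8,8)}\le C\|\mathbf g_\xi\|_2$. Choose $\delta'$ small and sum over $\xi$. □

**Proof of Proposition 3.1.** After multiplying $\gamma-1$ by a cut-off function we may assume that it is compactly supported and of class $H^{1/2}$ or $BV$ on $\mathbb R^d$. The function $v(x)=\tau e^{x_1}w(x/\tau)$ solves (3.1) with coefficient $\gamma_\tau=\gamma(\cdot/\tau)$ and $\mathbf g(x)=e^{x_1}(F+G,g/\tau)(x/\tau)$. Let $\omega_q$ refer to $\gamma_\tau$.

*Step 1. The case $H^{1/2}$.* Call every cube $q$ *free*. Then
$$\sum_q\omega_q^2\le C\tau^{d-1}\iint_{|x-y|<5/\tau}\frac{|\gamma(x)-\gamma(y)|^2}{|x-y|^{d+1}}\,dx\,dy=o(\tau^{d-1}).$$

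*Step 2. The case $BV$.* We use three facts from [AFP, Chapter 3].

- Up to a $|\nabla\gamma|$-null set, the jump set $J_\gamma$ is covered by countably many $C^1$ hypersurfaces.
- At its points the dilates of $\gamma$ converge in $L_{1,\rm loc}$ to a function $\gamma^0$ as in Lemma 3.3, and almost everywhere $\nu$ is normal to the hypersurface.
- One has $r^{1-d}|\nabla\gamma|(B(x,r))\to0$ as $r\to0$ for $|\nabla\gamma|$-almost every $x\notin J_\gamma$.

By Egorov's theorem there is a $J\subset J_\gamma\setminus\{x_1=0\}$ with $|\nabla\gamma|(J_\gamma\setminus J)\le\delta$ which is a finite disjoint union of compact subsets of such hypersurfaces, and on which the convergence is uniform.

For large $T$ let $P$ be a maximal $T/4$-separated subset of $\tau J$. Then $\#P\le C_J(\tau/T)^{d-1}$ for large $\tau$, and the balls $B_y=B(y,T)$, $y\in P$, have bounded overlap. Apply Lemma 3.3 with $\delta/C_J$ in place of $\delta$, and call its constant $C'$. Impose its conditions on $\chi v$, where $\chi$ equals $1$ on $B(y,T/2)$, is supported in $B(y,3T/4)$ and has gradient $O(1/T)$. These are at most $\delta\tau^{d-1}$ conditions in all.

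The function $\chi v$ solves (3.1) for $\gamma^0$, with data bounded by
$$C|\mathbf g|+CT^{-1}(|v|+|\nabla v|)+|\gamma_\tau-\gamma^0|\,|D(\chi v)|.$$
On $B_y$, split $e^{-x_1}v$ into a solution and an element of $H^1_0(B_y)$. Meyers' theorem then bounds the $L_2$-norm of the last term by $o(1)\|v\|_{H^1(B_y)}+C_T\|\mathbf g\|_{L_2(B_y)}$ as $\tau\to\infty$. Lemma 3.3 and Caccioppoli's inequality give
$$\|Dv\|_{L_2(H_y')}\le\eta\|v\|_{H^1(B_y)}+C_T\|\mathbf g\|_{L_2(B_y)},\qquad\eta=CC'/T.\tag{3.4}$$
Here $H_y=\{x\in B(y,T/3):|(x-y)\cdot\nu|<6\}$, and $H'_y$ is its $1$-neighbourhood. Fix $T$ so large that $\eta\le1$ and $\eta^2T^d\,\#P\le\delta\tau^{d-1}$.

Call $q$ *free* if it lies in no $H_y$. For large $\tau$ the points of $\tau J\cap B_y$ are within distance $1$ of the tangent plane at $y$. Hence $q''\cap\tau J=\emptyset$ if $q$ is free. With $\mu_q=|\nabla\gamma_\tau|(q'')$, boundedness of $\gamma$ and the Sobolev–Poincaré inequality give $\omega_q^2\le C\mu_q\min(1,\mu_q)^{1/(d-1)}$. Consequently
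$$\tau^{1-d}\sum_{q\text{ free}}\omega_q^2\le C\int_{\mathbb R^d\setminus J}\min\big(1,\tau^{d-1}|\nabla\gamma|(B(x,5/\tau))\big)^{1/(d-1)}\,d|\nabla\gamma|(x).$$
By dominated convergence this is at most $C\delta$ for large $\tau$.

*Step 3. The weight.* For a set $K$ write $m_K=e^{-\operatorname{dist}(\cdot,K)}$. With $P=\emptyset$ in the case $H^{1/2}$, define
$$W=\sum_{q\text{ free}}\omega_qm_q+\eta\sum_{y\in P}m_{B_y}+\theta\,m_{\tau(\Sigma\cap O)}+\tau^{-1}m_{\tau O}.$$
Then $W\le C$, $|\nabla\log W|\le1$ and $\|W\|_2^2\le C\delta\tau^{d-1}$. Use $\omega_q\le W$ on the free cubes and (3.4) on the others. The sum in Lemma 3.2 is then at most
$$C\int W(v^2+|\nabla v|^2)+\eta^{-1}C_T\int_{\bigcup B_y}|\mathbf g|^2,$$
where $C$ does not depend on $\delta$, $J$ or $T$. If $n$ is a large constant multiple of $\delta\tau^{d-1}$, the first term can be absorbed.

Finally, $W\ge\theta$ on $\tau(\Sigma\cap O)$ and $W\ge1/\tau$ on $\tau O$, and for large $\tau$ the balls $B_y$ miss $\tau\Sigma$. Scaling back gives the proposition. □

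## 4 Propagation of smallness

Inversions are conformal. They transform $\operatorname{div}\gamma\nabla$ into an operator of the same type, in which the transported $\gamma$ is multiplied by a smooth positive function. This preserves $H^{1/2}_{\rm loc}$ and $BV_{\rm loc}$, and lets us use Proposition 3.1 with spheres in place of hyperplanes.

**Theorem 4.1.** *Let $U$ be connected and open, and let $\gamma$ be a conductivity in $H^{1/2}_{\rm loc}(U)$ or $BV_{\rm loc}(U)$. Let $B\subset U$ be a ball and let $K\Subset U$ be open. There are a $C$ and, for all large $n$, subspaces $X_n\subset H^1(U)$ with $\operatorname{codim}X_n=o(n^{d-1})$ such that*
$$\|u\|_{H^1(K)}\le e^{-n}\|u\|_{H^1(U)}+e^{Cn}\big(\|u\|_{H^1(B)}+\|\operatorname{div}(\gamma\nabla u)\|_{H^{-1}(U)}\big)$$
*for all $u\in X_n$.*

**Proof.** Call $x\in U$ good if the assertion holds for some neighbourhood $K$ of $x$. The good points form an open set containing $B$. By connectedness and compactness it suffices to show that this set is closed in $U$.

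Let $x$ be a limit of good points. Choose a good $p\ne x$ such that the closed ball $B_0$ with centre $x$ and $p\in\partial B_0$ lies in $U$. Choose $r<|x-p|$ such that the assertion holds for $B(p,r)$. Let $\chi\in C_c^\infty(U\setminus\{p\})$ equal $1$ near $B_0\setminus B(p,r)$.

An inversion about $p$, followed by a rigid motion, maps $B_0\setminus\{p\}$ onto $\{x_1\ge0\}$. A neighbourhood $K$ of $x$ is mapped into $\{x_1>c\}$ for some $c>0$, and $\operatorname{supp}\nabla\chi\setminus B(p,r)$ is mapped into $\{x_1<0\}$. Apply Proposition 3.1 to $\chi u$ with $F=0$. In this case the condition on the hyperplane is harmless, since a translation multiplies both sides by the same factor. As $\delta$ is arbitrary, we obtain a subspace of codimension $o(\tau^{d-1})$ on which
$$e^{c\tau}\|u\|_{H^1(K)}\le C\tau\|u\|_{H^1(U)}+e^{C\tau}\big(\|u\|_{H^1(B(p,r))}+\|\operatorname{div}(\gamma\nabla u)\|_{H^{-1}(U)}\big).$$
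Take for $\tau$ a large multiple of $n$. Then insert the inequality for $B(p,r)$, with a still larger multiple of $n$ in place of $n$. It follows that $x$ is good. □

The order of the codimension is what matters here. For harmonic functions in a ball, $Cn^{d-1}$ conditions already give $\|u\|_{H^1(K)}\le e^{-n}\|u\|_{H^1(U)}$, and this order cannot be reduced.

## 5 Localised potentials and the Dirichlet-to-Neumann operator

In this section $\gamma$ is a conductivity in $H^{1/2}(\Omega)$ or $BV(\Omega)$. Let $O\subset\mathbb R^d$ be open, such that $U=O\cap\Omega$ is connected and $\Gamma_0=O\cap\Gamma$ is not empty. Let $\mathcal S$ be the space of solutions in $\Omega$ whose trace vanishes outside $\Gamma_0$.

**Theorem 5.1.** *Let $b\in L_\infty(U,\mathbb R^d)$ be non-zero. There is a $C$ such that, for every $\varepsilon>0$ and all sufficiently large $k$, the inequality*
$$\varepsilon^{-1}\|\nabla u\|_{L_2(\Omega\setminus U)}+e^{-Ck^{1/(d-1)}}\|u\|_{H^1(\Omega)}\le\|b\cdot\nabla u\|_{L_2(U)}$$
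*holds on a $k$-dimensional subspace of $\mathcal S$.*

The power $1/(d-1)$ cannot be improved for the Laplacian in a ball and compactly supported $b$.

**Proof.** *Step 1. Geometry.* Extend $\gamma$ to $\mathbb R^d$ as a conductivity of the same local class. Let $U'$ be the union of $U$ and a small ball in $O$ centred on $\Gamma_0$. Then $U'$ is connected and contains a ball $B$ outside $\overline\Omega$.

By the theorems of Fubini and Egorov there are a closed ball $B_0\subset U$ and a compact set $S\subset\partial B_0$ of positive surface measure with the following properties. The points of $S$ are Lebesgue points of $\gamma$ and $b$, uniformly on $S$, and $|b|$ is bounded below on $S$. In the $BV$ case $|\nabla\gamma|(\partial B_0)=0$. After shrinking $S$, choose a closed ball $B_1\subset U$ containing $S$ in its interior, a point $p\in\partial B_0$, and an $r>0$ with $\overline{B(p,r)}\subset U\setminus B_1$.

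On compact subsets of $U\setminus\{p\}$ we use coordinates given by an inversion about $p$, in which $B_0$ becomes $\{x_1\ge0\}$. We keep the letters $\gamma$ and $b$ for the transformed coefficients. The norms in the two coordinate systems are equivalent on such subsets.

*Step 2. Probes.* For small $\rho$ choose at least $c_0\rho^{1-d}$ points $y_j\in S$ with mutual distance at least $8\rho$. Put
$$A_j=B(y_j-\rho e_1,\rho),\qquad A_j^+=B(y_j+2\rho e_1,\rho),\qquad A_j^*=B(y_j,4\rho).$$
Let $\mathcal F$ be the span of the functions $1_{A_j}$. For every $\varepsilon'>0$ there is a $C'$ such that, for small $\rho$,
$$\|h\|_{L_2(A_j)}\le\varepsilon'\|\nabla w\|_{L_2(A_j^*)}+C'\|\nabla w\|_{L_2(A_j^+)}\tag{5.1}$$
whenever $h\in\mathcal F$ and $\operatorname{div}(\gamma\nabla w)=\operatorname{div}(hb)$ in $A_j^*$.

Indeed, otherwise a rescaled sequence has a weak limit $w$ which solves $\Delta w=\operatorname{div}(1_Ab_0)$ in $A^*$ with a constant $b_0\ne0$, and is constant in $A^+$. By analyticity $w$ is constant on $A^*\setminus\overline A$. Testing with a function equal to $b_0\cdot x$ near $\overline A$ gives $|A||b_0|^2=\int b_0\cdot\nabla w=0$, a contradiction.

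*Step 3. Duality.* For $\sigma>0$ give $\mathcal S$ the Hilbert norm
$$\|u\|_*^2=\varepsilon^{-2}\|\nabla u\|_{L_2(\Omega\setminus U)}^2+\sigma^2\|u\|_{H^1(\Omega)}^2.$$
Define $T\colon\mathcal S\to L_2(U)$ by $Tu=b\cdot\nabla u$. If $\|T^*h\|_*\ge2\|h\|_2$ on a subspace of $\mathcal F$, then $\|Tu\|_2\ge2\|u\|_*$ on its image under $T^*$. So it suffices to find a large subspace of this kind.

For $h\in\mathcal F$ put $G=\varepsilon^{-2}1_{\Omega\setminus U}\nabla T^*h$. Let $w_1,w_2\in H_0^1(\Omega)$ solve $\operatorname{div}(\gamma\nabla w_1)=\operatorname{div}(hb)$ and $\operatorname{div}(\gamma\nabla w_2)=\operatorname{div}G$. Extend $w=w_1-w_2$ by zero. It depends linearly on $h$. For $\phi\in C_c^\infty(U')$ let $u_\phi\in\mathcal S$ have the same trace on $\Gamma$. Then
$$\int(\gamma\nabla w-hb)\cdot\nabla\phi=\int_\Omega(\gamma\nabla w-hb+G)\cdot\nabla u_\phi=-\sigma^2(T^*h,u_\phi)_{H^1(\Omega)}.$$
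In particular $\operatorname{div}(\gamma\nabla w)=\operatorname{div}(hb)$ in $U$.

Suppose that $\|T^*h\|_*<2\|h\|_2$, and take $\varepsilon\le1$. Then
$$\|w\|_{H^1}\le C\varepsilon^{-1}\|h\|_2,\qquad\|\operatorname{div}(\gamma\nabla w)\|_{H^{-1}(U'\setminus B_1)}\le C\sigma\|h\|_2.\tag{5.2}$$
Moreover $\|\nabla w_1\|_2\le C\|h\|_2$. Since $w_2$ is a solution in $U$, Meyers' theorem shows that the $L_2$-norm of $\nabla w_2$ on $\bigcup A_j^*$ is $o(1)\|h\|_2$ as $\rho\to0$. Summing (5.1) with a small fixed $\varepsilon'$, we get
$$\|h\|_2\le C\|\nabla w\|_{L_2(\bigcup A_j^+)}\tag{5.3}$$
for small $\rho$, with $C$ independent of $\varepsilon$.

*Step 4. Conclusion.* Let $\chi\in C_c^\infty(U\setminus\{p\})$ equal $1$ near $B_1\cup(B_0\setminus B(p,r))$. Outside $B(p,r)$, the support of $\nabla\chi$ lies in $\{x_1<-c\}$ for some $c>0$.

Apply Proposition 3.1 to $\chi w$, with $F=hb$, $\tau=M/\rho$ and $\delta=c_1M^{1-d}$. Here $c_1$ is chosen so that this imposes at most $\frac14c_0\rho^{1-d}$ conditions on $h$. Since $x_1\le0$ on $A_j$ and $\tau x_1\ge M$ on $A_j^+$, we obtain
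$$\|\nabla w\|_{L_2(\bigcup A_j^+)}\le CM^{d/2}e^{-M}\|h\|_2+e^{-c\tau/2}\|w\|_{H^1}+e^{C\tau}\|w\|_{H^1(B(p,r))}.$$
Next apply Theorem 4.1 in the connected set $U'\setminus B_1$, with $n$ a large multiple of $\tau$. This imposes $o(\rho^{1-d})$ further conditions. We have $w=0$ on $B$. Hence (5.2) shows that the last two terms are $o(1)\|h\|_2$, provided $\sigma=e^{-C_*\tau}$ with a large constant $C_*$.

For large fixed $M$ this contradicts (5.3). Therefore $\|T^*h\|_*\ge2\|h\|_2$ on a subspace of $\mathcal F$ of dimension at least $\frac12c_0\rho^{1-d}$. Choose $\rho$ proportional to $k^{-1/(d-1)}$. □

**Corollary 5.2.** *Let $A$ be any coefficient on $\Omega$. Suppose that $A-\gamma I$ is positive semidefinite almost everywhere on $U$, or negative semidefinite almost everywhere on $U$, and does not vanish almost everywhere on $U$. Then $\Lambda_A-\Lambda_\gamma$ is definite on spaces of arbitrarily large dimension consisting of traces that vanish outside $\Gamma_0$.*

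No sign condition is imposed outside $U$, and $A$ need not have any regularity.

**Proof.** Let $u\in\mathcal S$ have trace $\varphi$. The Dirichlet principle and its dual give the usual monotonicity inequalities
$$\int_\Omega\gamma(I-\gamma A^{-1})\nabla u\cdot\nabla u\le\Lambda_A(\varphi)-\Lambda_\gamma(\varphi)\le\int_\Omega(A-\gamma I)\nabla u\cdot\nabla u.$$
According to the sign, either $\gamma(I-\gamma A^{-1})$ or $\gamma I-A$ is positive semidefinite and non-zero on $U$. It dominates $b\otimes b$ there if $b$ is a small multiple of one of its non-zero columns. Apply Theorem 5.1 with a small $\varepsilon$. □

Theorem 2.2(a) follows on taking $U=\Omega$ and $A=(\gamma+1_S)I$.

## 6 Non-local forms via thin wires

The **reduction** of a positive form $\mathfrak b$ by a subspace $\mathcal N$ is the form $u\mapsto\inf_{v\in\mathcal N}\mathfrak b(u+v)$.

Let $U$ be a bounded connected open set, and let $F\subset U$ be a finite union of closed cubes from one grid. Denote reduction by $H^1_0(U)$ by $\flat$. Fix $j_0>0$. For measurable symmetric $j\colon F\times F\to[j_0/2,2j_0]$ and $E\subset U$ put
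$$\mathfrak d(u)=\int_U|\nabla u|^2,\qquad\mathfrak d_E(u)=\mathfrak d(u)+(\kappa-1)\int_E|\nabla u|^2,\qquad\mathfrak j(u)=\tfrac12\iint_{F\times F}j(x,y)|u(x)-u(y)|^2.$$

**Lemma 6.1.** *Let $\varepsilon>0$. For all sufficiently large $\kappa$ there are open sets $E(j)\Subset U$ of uniformly bounded perimeter such that*
$$|\mathfrak d_{E(j)}^\flat-(\mathfrak d+\mathfrak j)^\flat|\le\varepsilon\,\mathfrak d$$
*for all $j$. The set $E(j)$ depends only on finitely many integrals of $j$. The dependence is continuous for convergence in measure of the sets, and for the norm of the forms $\mathfrak d^\flat_{E(j)}$.*

**Proof.** All estimates below are uniform in $j$.

*Step 1.* Tile $F$ by cubes $q_a$ of side $h$. Let $B_a$ be the concentric balls of radius $h^{1+1/d}$, and put $c_{ab}=\iint_{q_a\times q_b}j$. For $v$ equal to a constant $v_a$ on each $B_a$ define
$$\mathfrak n(v)=\mathfrak d(v)+\sum_{a<b}c_{ab}(v_a-v_b)^2,$$
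and put $\mathfrak n(v)=\infty$ for other $v$. For $v$ of the first kind, Poincaré's inequality gives $\int_{q_a}|v-v_a|^2\le Ch\int_{q_a}|\nabla v|^2$. Hence $\mathfrak n(v)=(1+o(1))(\mathfrak d+\mathfrak j)(v)$ as $h\to0$.

Conversely, a minimiser $v$ for $(\mathfrak d+\mathfrak j)^\flat$ satisfies $\|\nabla v\|_{L_\infty(F)}^2\le C\mathfrak d(v)$ by interior regularity. Flattening it on each $B_a$, with a cut-off in $2B_a$, therefore costs $o(1)\mathfrak d(v)$. So $\mathfrak n^\flat=(1+o(1))(\mathfrak d+\mathfrak j)^\flat$. Fix a small $h$.

*Step 2.* Since $d\ge3$, we can join all pairs of balls by pairwise disjoint smooth arcs in $U$ which leave the balls radially and otherwise avoid them. Let $l_{ab}$ be their lengths, and prolong them slightly into the balls. Let $E$ be the union of the balls and of tubes around the arcs, where the tube from $B_a$ to $B_b$ has cross-sectional area $c_{ab}l_{ab}/\kappa$. The radii $t$ of the tubes are of order $\kappa^{-1/(d-1)}$. Let $\kappa\to\infty$.

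A minimiser $v$ for $\mathfrak n^\flat$ is Lipschitz near the arcs. Arcs have capacity zero. Hence, at a cost $o(1)\mathfrak d(v)$ outside $E$, we can replace $v$ in each tube by the affine function of arc length joining $v_a$ to $v_b$, continued as a constant beyond the ends. This gives $\mathfrak d_E^\flat\le(1+o(1))\mathfrak n^\flat$.

For arbitrary $v$ let $v_a$ be its mean over $B_a$. Since $\int_E|\nabla v|^2\le\mathfrak d_E(v)/\kappa$, subtracting extensions of the functions $(v-v_a)|_{B_a}$ makes $v$ constant on the balls at a cost $o(1)\mathfrak d_E(v)$. The mean of $v$ over a cross-section of a tube just inside $B_a$ differs from $v_a$ by at most
$$C\big(t^{2-d}\mathfrak d_E(v)/\kappa\big)^{1/2}=o(1)\,\mathfrak d_E(v)^{1/2}.$$
By the Cauchy–Schwarz inequality, the tube from $B_a$ to $B_b$ carries energy at least $c_{ab}(v_a-v_b)^2-o(1)\mathfrak d_E(v)$. So $\mathfrak n^\flat\le(1+o(1))\mathfrak d_E^\flat$.

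Finally, $E$ depends continuously on the numbers $c_{ab}$. Meyers' theorem gives the continuity of $\mathfrak d_E^\flat$. □

## 7 A two-phase conductivity that hides a cube

**Theorem 7.1.** *Let $0<s<1/2$. For all sufficiently large $\kappa$ there is an open set $E\Subset(-3,3)^d$ with $1_E\in H^s(\mathbb R^d)$ such that, for $\gamma=1+(\kappa-1)1_E$, every solution in $(-3,3)^d$ is constant on $[-\frac12,\frac12]^d$.*

A solution which is constant on a cube remains a solution, with the same energy, when the coefficient is changed on that cube. So Theorem 2.2(b) follows by a translation and a dilation.

We build a wall out of cubes, such that the regions separated by the wall interact only through one variable per cube. The faces of these cubes are walls of the same kind on a smaller scale. The unwanted interactions are exponentially small, and wires cancel them exactly. The decay estimate is a Combes–Thomas argument [CT], and the order of elimination is that of nested dissection [Geo].

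### Cells and fields

Let $R$ be a large integer, $L=R^{1/10}$ and $r_n=R^{-n}$. Distances are taken in the maximum norm, and $C$ depends only on $d$. A quantity is **negligible** if it is $O(R^{-p})$ for every $p$, uniformly in the cells and generations.

Grid $0$ consists of the closed unit cubes with integer vertices. Grid $n+1$ consists of closed cubes of side $r_{n+1}$, one of which is centred at a vertex of grid $n$. If $X$ is a union of cubes of grid $n$, or the interior of such a union, let $\mathcal I(X)$ be the set of cubes of grid $n+1$ with centre on $\partial X$. The **cells** of generation $n$ form the set $\mathcal C_n$, where
$$\mathcal C_0=\{[-2,2]^d\setminus(-1,1)^d\},\qquad\mathcal C_{n+1}=\bigcup_{Q\in\mathcal C_n}\mathcal I(Q).$$
Thus $\#\mathcal C_n\le C(CR^{d-1})^n$. Let $Y_n=\bigcup\mathcal C_n$, and let $Y_n^+$ be its open $r_{n+1}$-neighbourhood. The latter contains all later cells. For $Q\in\mathcal C_n$ put
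$$U_Q=Q\setminus\overline{Y_{n+1}^+},\qquad F_Q=\{x\in Q:\operatorname{dist}(x,\partial Q)\ge\tfrac12r_{n+1}+2r_{n+2}\}.$$
The sets $U_Q$ of all generations are pairwise disjoint, and $F_Q\subset U_Q$.

The **rooms** of generation $0$ are the two components of $\mathbb R^d\setminus Y_0$. Those of generation $n+1$ are the sets $X\setminus Y_{n+1}$, where $X$ is a cell or a room of generation $n$. The rooms of generation $n$ partition $\mathbb R^d\setminus Y_n$ and have mutual distance at least $r_n$. The cells touching $X\setminus Y_{n+1}$ are precisely those in $\mathcal I(X)$.

For $n\ge1$, a closed face of grid $n$, of any dimension from $0$ to $d$, is **inner** if all grid cubes containing it are cells. For $n=0$ the only inner face is $Y_0$. We order the inner faces and rooms of one generation as follows. Write $\alpha\preceq\tau$ if $\alpha=\tau$, if both are faces and $\alpha\subset\tau$, or if $\alpha$ is a room whose closure meets the face $\tau$. Rooms are given dimension $-1$.

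Fix a depth $N\ge1$. A **field** $\mathbf u$ consists of a function $u\in H^1(\mathbb R^d)$ and a number $u_Q$ for each cell of generation at most $N$. We regard $u_Q$ as located at the centre $z_Q$ of $Q$. This defines the support of a field and its product with a Lipschitz function. Let $\mathbf 1_Q$ be the field with $u_Q=1$ and all other components zero. Let $\mathcal W_n$ be the space of fields with $u_Q=0$ in the generations $0,\dots,n$. For $Q\in\mathcal C_n$ put
$$\mathfrak h_Q(\mathbf u)=L^2r_n^{-2}\int_{F_Q}|u-u_Q|^2.$$

Let $\eta=R^{-p_0}$, where $p_0\ge1$ is fixed below. A symmetric form $\mathfrak p_Q$ is **admissible** in the following two cases.

- The generation of $Q$ is less than $N$, and $|\mathfrak p_Q(\mathbf u)|\le\eta\int_{U_Q}|\nabla u|^2$.
- The generation is $N$, the form depends only on $u|_{Y_N}$ and $u_Q$, and $|\mathfrak p_Q(\mathbf u)|\le\eta\big(\int_{2Q}|\nabla u|^2+\mathfrak h_Q(\mathbf u)\big)$.

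Given such forms, define
$$\mathfrak a_n(\mathbf u)=\int|\nabla u|^2+L^2r_n^{-2}\int_{\mathbb R^d\setminus Y_n^+}u^2+\sum_{m=n}^N\sum_{Q\in\mathcal C_m}(\mathfrak h_Q+\mathfrak p_Q)(\mathbf u).$$
The second term is auxiliary. We aim at the following property.

**$(H_n)$** The space $\mathcal W_n$ is an $\mathfrak a_n$-orthogonal sum of closed subspaces $\mathcal W_{n,\alpha}$, indexed by the inner faces and rooms of generation $n$, such that

(a) the fields in $\mathcal W_{n,\alpha}$ vanish on $O\setminus Y_n^+$ for every room $O\ne\alpha$;

(b) for $Q\in\mathcal C_n$, the field $\mathbf 1_Q$ is $\mathfrak a_n$-orthogonal to $\mathcal W_{n,\alpha}$ unless $\alpha\preceq Q$.

By (a), this property survives the addition of forms each of which depends only on the restriction of $u$ to one set $O\setminus Y_n^+$.

**Proposition 7.2.** *If $R$ is large, then for all large $\kappa$ and all $N$ there are admissible forms such that $(H_n)$ holds for $0\le n\le N$. Moreover, for each $Q$ of generation less than $N$ there is a rescaled set $E_Q\Subset U_Q$ from Lemma 6.1 such that, on $U_Q$,*
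$$\mathfrak d_{E_Q}^\flat=\big(\mathfrak d+\min_{u_Q}\mathfrak h_Q+\mathfrak p_Q\big)^\flat.\tag{7.1}$$

We argue by downward induction on $n$, and rescale so that $r_n=1$. Let $\mathfrak a$ be the form $\mathfrak a_n$ without the forms $\mathfrak p_Q$ of generation $n$, which are still to be chosen. Let $\|\mathbf u\|^2$ be the value of $\mathfrak a_n$ with all $\mathfrak p_Q$ omitted. Then $|\mathfrak a(\mathbf u)-\|\mathbf u\|^2|\le C\eta\|\mathbf u\|^2$.

### Decay and exact matching

**Lemma 7.3.** *Let $\mathcal N\subset\mathcal W_n$ be a closed subspace invariant under multiplication by bounded Lipschitz functions. Let $\mathfrak s$ be the reduction of $\mathfrak a$ by $\mathcal N$. If $\mathbf u,\mathbf v\in\mathcal W_n$ have supports at distance $t$, then*
$$|\mathfrak s(\mathbf u,\mathbf v)|\le Ce^{-t\sqrt L}\,\|\mathbf u\|\,\|\mathbf v\|.$$

**Proof.** The set $Z=Y_n^+\setminus\bigcup_{Q\in\mathcal C_n}F_Q$ lies within distance $C/R$ of the grid hyperplanes. Hence $\int_Zu^2\le CR^{-1}\int(u^2+|\nabla u|^2)$. On $\mathcal W_n$ it follows that
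$$\int u^2\le CL^{-2}\|\mathbf u\|^2,\qquad\int_Zu^2\le CR^{-1}\|\mathbf u\|^2.$$

Put $\varphi=\sqrt L\min(t,\operatorname{dist}(\cdot,\operatorname{supp}\mathbf u))$ and $\mathfrak a_\varphi(\mathbf x,\mathbf y)=\mathfrak a(e^{-\varphi}\mathbf x,e^\varphi\mathbf y)$. We claim that $\mathfrak a_\varphi-\mathfrak a$ has norm $o(1)$ as $R\to\infty$. The gradient term contributes $O(L^{-1/2})$. For a later cell $Q$ of side $r$ we have $|e^{\pm(\varphi-\varphi(z_Q))}-1|\le C\sqrt L\,r$ on $2Q$, and the sets $F_Q$ are disjoint subsets of $Z$. So the forms $\mathfrak h_Q$ contribute $O((L^3/R)^{1/2})$, and the forms $\mathfrak p_Q$ contribute $O(\eta L^3)$.

Let $\mathbf u+\mathbf n$ be $\mathfrak a$-orthogonal to $\mathcal N$, with $\mathbf n\in\mathcal N$, and put $\mathbf n'=e^\varphi\mathbf n$. Then $\mathfrak a_\varphi(\mathbf u+\mathbf n',\mathbf n')=0$, so $\|\mathbf n'\|\le C\|\mathbf u\|$. Finally $\mathfrak s(\mathbf u,\mathbf v)=e^{-t\sqrt L}\mathfrak a_\varphi(\mathbf u+\mathbf n',\mathbf v)$. □

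Now let $n<N$ and assume $(H_{n+1})$. For $x\in\mathbb R^{\mathcal C_{n+1}}$ let the **extension** $\mathbf w_x$ minimise $\mathfrak a$ on $\sum_yx_y\mathbf 1_y+\mathcal W_{n+1}$, and put $\mathfrak m_0(x)=\mathfrak a(\mathbf w_x)$. Then $R^{-C}|x|^2\le\mathfrak m_0(x)\le R^C|x|^2$. The extension is obtained by subtracting the projections onto the spaces $\mathcal W_{n+1,\alpha}$. This has two consequences.

- For a cell or room $X$ of generation $n$, the restriction of $w_x$ to $X\setminus Y_{n+1}^+$ depends only on $x|_{\mathcal I(X)}$.
- The entry $(y,z)$ of $\mathfrak m_0$ vanishes unless $y$ and $z$ meet or belong to a common set $\mathcal I(X)$.

Both statements remain true after the forms $\mathfrak p_Q$ of generation $n$ are added.

**Lemma 7.4.** *One can fix $p_0$ and $p_1$ such that the following holds for large $R$ and then large $\kappa$. Given symmetric forms $\mathfrak c_Q$ on $\mathbb R^{\mathcal I(Q)}$ of norm at most $R^{-p_1}$, for $Q\in\mathcal C_n$, there are admissible forms $\mathfrak p_Q$ satisfying (7.1) whose addition changes $\mathfrak m_0$ into $\mathfrak m_0+\sum_Q\mathfrak c_Q$.*

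**Proof.** *Step 1.* We claim that if $x$ is supported in $\mathcal I(Q)$ and $\max|x_y|=1$, then
$$\inf_{t\in\mathbb R}\|w_x-t\|_{L_2(F_Q)}\ge\tfrac12R^{-d}.\tag{7.2}$$
Omitting the later forms $\mathfrak p$ changes $\mathbf w_x$ by at most $\eta R^C$ in norm. Fix $p_0$ so that this is less than $\frac12R^{-d}$. It then suffices to prove the lower bound $R^{-d}$ for the minimiser $\mathbf w$ of $\|\cdot\|$. By truncation, all components of $\mathbf w$ are bounded by $1$.

Suppose that $\|w-t\|_{L_2(F_Q)}<R^{-d}$ along a sequence $R\to\infty$. Since $\Delta w=L^2w$ in $F_Q$, testing with a fixed bump function shows that $t\to0$. Choose $y$ with $|x_y|=1$, and a vertex of $y$ on the boundary of the room $Q\setminus Y_{n+1}$. Magnify about this vertex by the factor $RL$.

In a bounded region the cells of generation greater than $n+1$ now have volume $O(L/R)$. So for a fixed test function $\phi$, with components $\phi_{Q'}=\phi(z_{Q'})$, the sum of $\mathfrak h_{Q'}(\phi)$ over these cells is $O(L^3/R)$. Test the equation for $\mathbf w$ with $\phi^2\mathbf w$, leaving the components of generation $n+1$ unchanged, and use
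$$(w-w_{Q'})(\phi^2w-\phi_{Q'}^2w_{Q'})=(\phi w-\phi_{Q'}w_{Q'})^2-(\phi-\phi_{Q'})^2ww_{Q'}.$$
This bounds $\int|\nabla w|^2$ and $\sum\mathfrak h_{Q'}(\mathbf w)$ locally. By the Cauchy–Schwarz inequality these cells disappear from the limit equation.

A subsequence therefore converges to a bounded $C^1$ function $w$ on $\mathbb R^d$. In an orthant coming from a cell it solves $\Delta w=w-g$, where the constant $g$ is the limit of the corresponding entry of $x$. For one such orthant $|g|=1$. In the orthants coming from the room, of which there is at least one, $w=0$.

Suppose that $w=0$ in some orthant, and consider a cell orthant sharing a face with it. By uniqueness for the Cauchy problem, $w=g(1-\cosh t')$ there, where $t'$ is the distance to that face. Boundedness gives $g=0$ and $w=0$. Hence all the constants $g$ vanish, which is a contradiction.

*Step 2.* Let $w_y$ be the extension of the unit vector at $y\in\mathcal I(Q)$. By interior regularity $|w_y|\le R^C$ on $F_Q$. By (7.2) there are functions $s_y$ on $F_Q$ with mean zero such that $|s_y|\le R^C$ and $\int s_yw_z=\delta_{yz}$. For a symmetric matrix $b$ with $|b|\le2R^{-p_1}$ put
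$$j=L^2/|F_Q|-\sum b_{yz}\,s_y\otimes s_z.$$
For large $p_1$ this kernel is covered by Lemma 6.1, and
$$\mathfrak j(u)=\min_{u_Q}\mathfrak h_Q+\sum b_{yz}\int s_yu\int s_zu.$$
Apply that lemma with $\varepsilon=R^{-2p_1}$. Up to scaling only two pairs $(U_Q,F_Q)$ occur, so one $\kappa$ serves for all cells. Define
$$\mathfrak p_Q=\mathfrak j-\min_{u_Q}\mathfrak h_Q+\mathfrak d_{E(j)}^\flat-(\mathfrak d+\mathfrak j)^\flat.$$
This form satisfies (7.1), and it is admissible if $p_1$ is large.

By $(H_{n+1})$, adding all these forms changes $\mathfrak m_0$ by $\sum_Q\Delta_Q$, where
$$\Delta_Q(x)=\min\{\mathfrak a(\mathbf v)+\mathfrak p_Q(\mathbf w_x+\mathbf v):\mathbf v\in\mathcal W_{n+1,\,Q\setminus Y_{n+1}}\}.$$
This is a form on $\mathbb R^{\mathcal I(Q)}$. It depends continuously on $b$ and equals $b+O(R^{C-2p_1})$. Brouwer's theorem, applied to $b\mapsto b-\Delta_Q+\mathfrak c_Q$, gives $\Delta_Q=\mathfrak c_Q$. □

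### Local orthogonal decompositions

Let $n\ge1$ and $\beta_k=10^{-k-1}$. A face $\sigma$ of dimension $k$ is a product of points and unit intervals. Obtain the open box $V_\sigma$ by replacing each point by its $\beta_k$-neighbourhood, and removing a length $5\beta_k$ from both ends of each interval. For a room $O$ let $V_O$ be its $\beta_0$-neighbourhood. The sets $V_\alpha$, for inner faces and rooms $\alpha$, have the following properties.

**(V1)** They cover $\mathbb R^d$. To see this, order the distances of the coordinates of a point to the grid as $t_1\ge\dots\ge t_d$, put $t_{d+1}=0$, and take the least $k$ with $t_{k+1}<\beta_k$. The point lies in $V_\sigma$ for a face $\sigma$ of dimension $k$. If $\sigma$ is not inner, then $V_\sigma\subset V_O$ for some room $O$.

**(V2)** If $\dim\alpha\le\dim\tau$ and $\operatorname{dist}(V_\alpha,V_\tau)<\beta_d$, then $\alpha\preceq\tau$.

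**(V3)** The $\beta_d$-neighbourhood of $V_\sigma$ meets only grid cubes containing $\sigma$, and $V_O$ meets only grid cubes touching $O$.

The last two properties are checked coordinate by coordinate.

A form has **range** $\rho$ if it vanishes on pairs whose supports are more than $\rho$ apart. Fix a small $\varepsilon>0$, depending only on $d$. We consider two cases.

- If $n=N$, let $\mathcal X=\mathcal W_N$ and $\mathfrak m=\mathfrak a$.
- If $n<N$, let $\mathcal X=\mathbb R^{\mathcal C_{n+1}}$. Let $\mathfrak m$ arise from $\mathfrak m_0$ by deleting the entries between centres more than $\varepsilon$ apart.

In the second case, Lemma 7.3 and the structure of $\mathfrak m_0$ give
$$\mathfrak m_0=\mathfrak m+\sum_X\mathfrak f_X,\tag{7.3}$$
where $X$ runs over the cells and rooms of generation $n$, and $\mathfrak f_X$ is a negligible form on $\mathbb R^{\mathcal I(X)}$.

In both cases $\mathfrak m$ has range $\varepsilon$. By Lemma 7.3, its reductions by multiplication-invariant closed subspaces are negligible on pairs with supports at least $\varepsilon$ apart. This remains true after a negligible change of $\mathfrak m$. Let $\mathcal X(V)$ be the closure of the set of elements supported in $V$.

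**Lemma 7.5.** *There are negligible forms $\mathfrak t_\sigma$, indexed by the inner faces, and a decomposition $\mathcal X=\bigoplus_\alpha\mathcal X_\alpha$ which is orthogonal for $\mathfrak m'=\mathfrak m+\sum\mathfrak t_\sigma$, such that*

(i) *$\mathcal X_\alpha$ lies in the closed span of the spaces $\mathcal X(V_\tau)$ with $\tau\succeq\alpha$;*

(ii) *$\mathfrak t_\sigma$ depends only on the restrictions of its arguments to the $C\varepsilon$-neighbourhood of $V_\sigma$, and vanishes if one argument is in $\mathcal X(V_\tau)$ with $\dim\tau\ge\dim\sigma$.*

*In particular, by (V2), $\mathfrak t_\sigma$ vanishes if one argument is in $\mathcal X_\alpha$, unless $\alpha\preceq\sigma$.*

**Proof.** Let $(\chi_a)$ be a Lipschitz partition of unity by translates of one function whose support has diameter at most $\varepsilon$. Let $\mathcal N_k$ be the closed span of the spaces $\mathcal X(V_\sigma)$ with $\dim\sigma\ge k$, and put $\mathcal N_{d+1}=\{0\}$.

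We treat $k=d,\dots,0$ in turn. Assume that the reduction $\mathfrak s$ of the current form by $\mathcal N_{k+1}$ has range $\rho=(2(d-k)+1)\varepsilon$. For $\dim\sigma=k$ let $\mathcal X_\sigma$ be the closure of the projection of $\mathcal X(V_\sigma)$ onto $\mathcal N_{k+1}^\perp$. By (V2) these spaces are mutually orthogonal. Let $P_\sigma$ be the orthogonal projection onto $\mathcal X_\sigma$, and let $\mathfrak q_\sigma(x,y)$ be the inner product of $P_\sigma x$ and $P_\sigma y$. Then $P_\sigma x=0$ unless the support of $x$ is within distance $\rho$ of $V_\sigma$. The reduction by $\mathcal N_k$ is $\mathfrak s'=\mathfrak s-\sum\mathfrak q_\sigma$. Define
$$\mathfrak t_\sigma(x,y)=\sum\mathfrak q_\sigma(\chi_ax,\chi_by),$$
where the sum is over the pairs $(a,b)$ whose supports are more than $\rho$ apart.

For each such pair at most one $\sigma$ contributes, and its term equals $-\mathfrak s'(\chi_ax,\chi_by)$. So the term is negligible, and it vanishes if $x$ or $y$ lies in $\mathcal N_k$. Adding the forms $\mathfrak t_\sigma$ therefore preserves all orthogonality relations involving $\mathcal N_k$. It changes $\mathfrak s'$ into a form of range $\rho+2\varepsilon$.

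At the end let $\mathcal X_O$ be the closure of the projection of $\mathcal X(V_O)$ onto $\mathcal N_0^\perp$. These spaces are mutually orthogonal by (V2), and the decomposition is complete by (V1). If $x\in\mathcal X(V_\alpha)$ and $\dim\tau>\dim\alpha$, then $P_\tau x=0$ unless $\alpha\preceq\tau$. So (i) follows by downward induction on the dimension. □

The forms $\mathfrak t_\sigma$ may couple different cells. For $n<N$ we must replace them by forms to which Lemma 7.4 applies.

**Lemma 7.6.** *Let $1\le n<N$. There are forms $\mathfrak c'_Q$ on $\mathbb R^{\mathcal I(Q)}$, of norm at most $\frac12R^{-p_1}$, and a decomposition of $\mathcal X$ with property (i) which is orthogonal for $\mathfrak m''=\mathfrak m+\sum_Q\mathfrak c_Q'$.*

**Proof.** The centres of the cubes in $\mathcal C_{n+1}$ lie on the $(d-1)$-dimensional faces. Hence $\mathcal N_d=\{0\}$, and $\mathcal X_f=\mathcal X(V_f)$ for each inner face $f$ of dimension $d-1$. Choose an $\mathfrak m$-orthonormal basis of the vectors supported on the part of $f$ at distance at least $1/4$ from its relative boundary. It has at least $R^{d-1}/C$ elements $\phi$.

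The forms $\mathfrak t_\sigma$ vanish on these vectors. Each functional $\xi=\mathfrak m(\phi,\cdot)$ involves only coordinates located in $f$, so it is available in both cells adjacent to $f$. Every $x$ can be written as $x'+\sum\xi(x)\phi$, with $x'$ orthogonal to all $\phi$, and then $\mathfrak m(x)=\mathfrak m(x')+\sum\xi(x)^2$.

By (ii), the form $\mathfrak t_\sigma$ involves only coordinates located outside $V_\sigma$ but within distance $C\varepsilon$ of it. There are at most $C\varepsilon R^{d-1}$ of these. By (V3) each can be assigned to a cell containing it and $\sigma$. Thus $\mathfrak t_\sigma$ is a sum of forms belonging to single cells and of at most $C\varepsilon R^{d-1}$ products $2\ell\ell'$. Here $\ell$ is a coordinate assigned to a cell $Q\supset\sigma$, and $\ell'$ is a negligible combination of coordinates assigned to another cell $Q'\supset\sigma$. By (i), (ii) and (V2), these coordinates vanish on all $\phi$, and on $\mathcal X_\alpha$ unless $\alpha\preceq\sigma$.

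For each product, pass from $Q$ to $Q'$ across $j\le d$ faces of dimension $d-1$ containing $\sigma$. On each of them select a functional $\xi_i$ which has not yet been used. For small $\varepsilon$ there are enough of these. Replace $2\ell\ell'$ by
$$2\vartheta(\ell\xi_1+\xi_1\xi_2+\dots+\xi_{j-1}\xi_j)+2\lambda\,\xi_j\ell'+\lambda_1\ell^2+\lambda_2\ell'^2.\tag{7.4}$$
Every term belongs to a single cell.

Let $\Xi$ be the $j\times j$ matrix with $1$ on the diagonal and $\vartheta$ next to it. Then $(\Xi^{-1})_{1j}=(-\vartheta)^{j-1}/\det\Xi$. Choose
$$\lambda=-\frac1{\vartheta(\Xi^{-1})_{1j}},\qquad\lambda_1=\vartheta^2(\Xi^{-1})_{11},\qquad\lambda_2=\lambda^2(\Xi^{-1})_{jj}.$$
Completing the square shows that the sum of (7.4) and $\sum\xi_i^2$ equals
$$2\ell\ell'+(\xi-\xi^*)\cdot\Xi(\xi-\xi^*),$$
where $\xi^*$ is linear in $(\ell,\ell')$. Take $\vartheta=R^{-p}$ with a large fixed $p$. Since $\ell'$ is negligible, the resulting forms $\mathfrak c'_Q$ are as small as required.

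We have obtained
$$\mathfrak m''(x)=\mathfrak m'(x')+\sum_{\text{products}}(\xi-\xi^*)\cdot\Xi(\xi-\xi^*)+\sum_{\text{unused}}\xi^2.$$
Assign the vectors $\phi$ used for $\sigma$ to the index $\sigma$, and the unused ones to their own face. Replace each $x'\in\mathcal X_\alpha$ orthogonal to all $\phi$ by $x'+\sum\xi^*(x')\phi$. The resulting decomposition is $\mathfrak m''$-orthogonal. The added vectors lie on faces $f\succeq\sigma\succeq\alpha$, so (i) still holds. □

**Proof of Proposition 7.2.** First let $n=N$. Assign to each inner face $\sigma$ a cell $Q\supset\sigma$. Let $\mathfrak p_Q(\mathbf u)$ be the sum of $\mathfrak t_\sigma(u-u_Q)$ over the faces assigned to $Q$. By (ii), (V3) and Poincaré's inequality these forms are admissible. On $\mathcal W_N$ we have $\mathfrak a_N=\mathfrak m'$. So Lemma 7.5 and (V3) give $(H_N)$.

Next let $1\le n<N$. Apply Lemma 7.4 with $\mathfrak c_Q=\mathfrak c'_Q-\mathfrak f_Q$. By (7.3) the new reduced form is $\mathfrak m''+\sum_O\mathfrak f_O$, where $O$ runs over the rooms. Let $\mathcal X_\alpha$ now be the spaces from Lemma 7.6. By (i) and (V3), the vectors in $\mathcal X_\alpha$ vanish on $\mathcal I(Q)$ unless $\alpha\preceq Q$, and on $\mathcal I(O)$ unless $\alpha=O$. In particular the forms $\mathfrak f_O$ do not disturb their orthogonality.

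For $n=0$, the centres of the cubes in $\mathcal C_1$ lie on the inner or the outer boundary of $Y_0$. The entries of $\mathfrak m_0$ between these two groups are negligible by Lemma 7.3, and we cancel them by Lemma 7.4. Assign the vectors supported on each group to the adjacent room. The same vanishing properties hold.

In both cases $\mathcal W_n$ is the orthogonal sum of the spaces $\mathcal W_{n+1,\alpha'}$ and the $\mathfrak a_n$-extensions of the spaces $\mathcal X_\alpha$. Assign the extension of $\mathcal X_\alpha$ to $\alpha$, and $\mathcal W_{n+1,X\setminus Y_{n+1}}$ to $X$. Assign the spaces belonging to inner faces of generation $n+1$ to an arbitrary cell. Recall that an extension depends on $X\setminus Y_{n+1}^+$ only on $x|_{\mathcal I(X)}$. This gives (a). It also gives (b), since $\mathfrak a_n(\mathbf 1_Q,\mathbf v)=-L^2\int_{F_Q}v$ for $\mathbf v\in\mathcal W_n$. □

**Proof of Theorem 7.1.** For each depth $N$, Proposition 7.2 gives sets $E_Q^N$, each described by finitely many parameters in a fixed compact set. Along a subsequence $E_Q^N\to E_Q$ in measure for every cell $Q$. Put $E=\bigcup_QE_Q$, and let $\gamma_N$ be the two-phase conductivity belonging to $\bigcup_QE^N_Q$. Since the total volume of the cells of generation at least $m$ tends to zero as $m\to\infty$, we have $\gamma_N\to\gamma$ in measure.

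The bound on the perimeters gives
$$\|1_E\|_{W^{2s,1}}\le C_{R,\kappa,s}\sum_n(CR^{d-1})^nR^{-n(d-2s)}.$$
This is finite if $R$ is large. Hence $1_E\in H^s$.

Let $u$ be a solution in $K=(-3,3)^d$. Let $\mathfrak b$ be the form $\mathfrak a_0$ over $K$, without the auxiliary term. It annihilates constant fields. Let $\mathbf v$ minimise $\mathfrak b$ subject to $v-u\in H_0^1(K)$. Subtract the constant $v_{Y_0}$ from all components, and multiply by a function in $C_c^\infty(K)$ equal to $1$ on $[-\frac52,\frac52]^d$. The result lies in $\mathcal W_0$.

Let $\mathbf v'$ be its component belonging to the inner room. By $(H_0)$, the field $\mathbf v'$ is supported in $[-\frac52,\frac52]^d$, and $\mathfrak b(\mathbf v')=\mathfrak b(\mathbf v,\mathbf v')=0$. So $\mathbf v'=0$. Property (a) now shows that $v$ is constant on $[-\frac12,\frac12]^d$.

By (7.1), $v$ agrees outside the sets $U_Q$ of generation less than $N$ with the minimiser $u_N$ of
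$$\int_K\gamma_N|\nabla u_N|^2+\sum_{Q\in\mathcal C_N}(\mathfrak h_Q+\mathfrak p_Q)(\mathbf u_N)$$
with the same boundary values. So $u_N$ is constant on $[-\frac12,\frac12]^d$. Comparison with a field vanishing on $[-\frac52,\frac52]^d$ bounds $\int|\nabla u_N|^2+\sum_{\mathcal C_N}\mathfrak h_Q(\mathbf u_N)$ uniformly in $N$.

Test the equation for $\mathbf u_N$ with $\phi\in C_c^\infty(K)$, taking $\phi_Q=\phi(z_Q)$. The terms of generation $N$ are $O(L|Y_N|^{1/2})$, and tend to zero. Hence every weak limit of $(u_N)$ is a solution for $\gamma$ with the boundary values of $u$. It therefore equals $u$, and $u$ is constant on $[-\frac12,\frac12]^d$. □
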